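\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corA}[theoremA]{Corollary}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bY}{\mathbf Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\U}{\mathrm U}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\on}{{\overline n}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\St}{\mathbf{Sc}}
\newcommand{\DL}{\mathsf{DL}}
\newcommand{\hb}{\mathsf{hbs}}
\newcommand{\hor}{\mathsf{hor}}
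\newcommand{\vrt}{\mathsf{vrt}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\pk}{\mathsf{p}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A short proof of the Cauchy decomposition for staircase matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric algebra of a space of staircase matrices is a bimodule over two
Borel subalgebras. Feigin, Khoroshkin and Makedonskyi proved that the
subquotients of its right and left standard filtrations are tensor products of
Demazure modules and (generalized) van der Kallen modules, and deduced two
Cauchy identities. We give a short proof of these results for all shapes. When
the columns are treated in the order of decreasing degree, the Leibniz rule
produces a monomial that generates a given subquotient and yields its relations.
The classical Howe duality shows that there are no further relations.
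\end{abstract}

\maketitle
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$ be two sets of variables. The
Cauchy identity
\[
\prod_{i=1}^n\prod_{j=1}^m\frac1{1-x_iy_j}=\sum_\la s_\la(x)s_\la(y)
\]
records the decomposition of the symmetric algebra of $n\times m$ matrices into
irreducible $\gl_n$-$\gl_m$-bimodules. Lascoux \cite{Las} found an analogue for
the product over $i\le j$, with key polynomials and Demazure atoms in place of
Schur polynomials. Its counterpart for modules is van der Kallen's filtration of
the functions on a Borel subgroup \cite{vdK1}; see also \cite{BP,FMO}. Truncated
triangles were treated in \cite{AE,AGL}.

Feigin, Khoroshkin and Makedonskyi \cite{FKM} settled the case of an arbitrary
staircase shape. For nonnegative integers $\on=(n_1\le\dots\le n_m)$ with
$n_m=n$, put
\[
\bY=\{(i,j):1\le j\le m,\ 1\le i\le n_j\}.
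\]
Let $\Mat_\on$ be the space of complex matrices supported on $\bY$, and let
$S=S(\Mat_\on)$ be its symmetric algebra. The upper triangular Lie algebras
$\fb_n$ and $\fb_m$ act on $S$ from the left and from the right.

Weights are compared in the Cherednik order. A subset of a poset is called
\emph{upper} if it is closed under passing to larger elements. For an upper set
$\Omega\subset\bZ_{\ge0}^m$, let $\cF^\Omega\subset S$ be the right submodule
generated by the vectors whose right weight lies in $\Omega$. These submodules
form the \emph{right standard filtration}. The \emph{left standard filtration}
${}^\Theta\cF$, $\Theta\subset\bZ_{\ge0}^n$, is defined in the same way from the
left action.

A composition $d\in\bZ^m_{\ge0}$ is \emph{admissible} if
$\#\{j\le l:d_j>0\}\le n_l$ for all $l$. The half-bubble-sort algorithm turns
such a $d$ into a composition $\hb(d)\in\bZ^n_{\ge0}$. We write $D_\mu$ for the
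left Demazure modules, and $D^{op}_d$, $K^{op}_d$ for the right Demazure and van
der Kallen modules. The characters of $D_\mu$ and $K_d^{op}$ are the key
polynomial $\kappa_\mu(x)$ and the opposite Demazure atom $a^d(y)$. The
definitions are recalled in Sections \ref{sec:comb} and \ref{sec:Dem}. The main
theorem of \cite{FKM} is the following.

\begin{theoremA}[Theorem \ref{thm:right}]\label{A}
Let $d$ be a minimal element of an upper set $\Omega\subset\bZ^m_{\ge0}$. The
bimodule $\cF^\Omega/\cF^{\Omega\setminus\{d\}}$ is isomorphic to
$D_{\hb(d)}\otimes K_d^{op}$ if $d$ is admissible, and is zero otherwise.
\end{theoremA}

\begin{corA}[Corollary \ref{cor:right}]
One has
\[
\prod_{(i,j)\in\bY}\frac1{1-x_iy_j}
=\sum_{d\ \mathrm{admissible}}\kappa_{\hb(d)}(x)\,a^d(y).
\]
\end{corA}

In \cite{FKM} the filtration is labelled by single weights, and the $d$-th
subquotient is the one generated by the vectors of weight $d$. It corresponds to
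$\Omega=\{c:c\not\prec d\}$ or to $\Omega=\{c:c\succeq d\}$, according as the
weights incomparable with $d$ are included or not. Theorem \ref{A} covers both
conventions.

The left filtration is described by the set $\DL$ of DL-dense arrays. These are
the order-preserving $\bZ_{\ge0}$-valued functions on a certain poset of cells
of $\bY$. An array $A$ has a vector $\hor(A)$ of row sums and a vector $\vrt(A)$
of column sums. The next statement combines the other two theorems from the
introduction of \cite{FKM}.

\begin{theoremA}[Theorem \ref{thm:left}]\label{C}
Let $\mu$ be a minimal element of an upper set $\Theta\subset\bZ^n_{\ge0}$. The
bimodule ${}^\Theta\cF/\,{}^{\Theta\setminus\{\mu\}}\cF$ is nonzero exactly when
$\mu=\hor(A)$ for some $A\in\DL$. It is then isomorphic to
$D_{\hor(A)}\otimes K^{op}_{\on,\vrt(A)}$, where
\begin{equation}\label{eq:genK}
K^{op}_{\on,\vrt(A)}=D^{op}_{\vrt(A)}\Big/
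\sum_{\substack{B\in\DL\\ D^{op}_{\vrt(B)}\subsetneq D^{op}_{\vrt(A)}}}
D^{op}_{\vrt(B)} .
\end{equation}
\end{theoremA}

\begin{corA}[Corollary \ref{cor:left}]
One has
\[
\prod_{(i,j)\in\bY}\frac1{1-x_iy_j}
=\sum_{A\in\DL}\kappa_{\hor(A)}(x)\sum_{\hb(d)=\hor(A)}a^d(y).
\]
\end{corA}

Three approaches to these results are known to us. The proof in \cite{FKM} adds
the columns from left to right. It rests on a Pieri rule for key polynomials,
on a lift of this rule to modules, and on the theory of highest weight
categories. Khoroshkin and Makedonskyi \cite{KhM} avoid the Pieri rule. They
realize the subquotients of a coarser filtration as sums of products of Demazure
modules inside the Howe summands, and analyze these sums by means of the Bruhat
order on DL-dense arrays and distributive lattices of submodules. Pena \cite{Pe}
obtains the character identity, and an extension to skew shapes, by following
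right keys through the RSK correspondence; that approach concerns characters
rather than modules.

Here is the logic of the present proof. Fix $d$ and work modulo the submodule
generated by the right weights whose decreasing rearrangement strictly dominates
that of $d$. By the Leibniz rule, a monomial of right weight $d$ vanishes as
soon as its exponents at two cells $(i,j)$, $(i,j')$ add up to more than
$\max(d_j,d_{j'})$ (Lemma \ref{lem:heavy}). If the columns are treated in the
order of \emph{decreasing $d_j$}, this observation leaves a single generator,
of left weight $\hb(d)$ (Lemma \ref{lem:cyclic}). The same observation gives its
relations, and the projection to a Howe summand shows that there are no others.
Thus Theorem \ref{A} needs no Pieri rule, no homological algebra and no DL-dense
arrays. Theorem \ref{C} follows by grouping the subquotients with a common value
of $\hb(d)$.

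Apart from basic facts on weights and the Bruhat order, we quote three classical
results: Howe duality for rectangular matrices, the defining relations of
Demazure modules, and the formula for the dimension of an irreducible module as
a sum over van der Kallen modules. None of them involves a staircase shape, and
each is also used in some form in \cite{FKM}. No result of \cite{FKM,KhM,Pe} is
assumed, and neither is the triangular case.

Several ideas are borrowed. Subquotients are bounded by checking defining
relations in \cite{FMO} and in \cite[\S4]{FKM}; the latter also finds generators
by deleting a row and a column. The projection to a Howe summand is used in
\cite{KhM}. The description of $\hb$ by parking (Lemmas \ref{lem:park} and
\ref{lem:hbs}) is due to Pena \cite{Pe}, and Proposition \ref{prop:adj}
repackages properties of the sorting maps found in \cite{FKM,KhM}; we include
short proofs of both. The simplification comes from Lemmas \ref{lem:heavy} and
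\ref{lem:cyclic}, and from the direct passage between the two filtrations in
Lemma \ref{lem:match}.

Section \ref{sec:comb} contains the combinatorics, and Section \ref{sec:Dem}
states the quoted results. Theorem \ref{A} is proved in Section \ref{sec:right}
and Theorem \ref{C} in Section \ref{sec:left}. Subsection \ref{sec:corners} is
needed only for Theorem \ref{C}. Appendix \ref{sec:ex} gives examples.

\section{Combinatorics}\label{sec:comb}

For a composition $d$, let $d_+$ be its decreasing rearrangement. Trailing zeros
of partitions are ignored, and partitions of the same size are compared in the
dominance order. The \emph{level sets} of $d$ are
\[
d^{[t]}=\{j:d_j\ge t\},\qquad t\ge1 .
\]
For finite sets of positive integers, $I\le I'$ means that $\#I=\#I'$ and, for
each $k$, the $k$-th smallest element of $I$ is at most that of $I'$. For sets of
equal size this is equivalent to $\#\{i\in I:i\ge k\}\le\#\{i\in I':i\ge k\}$
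for all $k$. The \emph{Cherednik order} is given by
\begin{equation}\label{eq:order}
c\preceq d\quad\Longleftrightarrow\quad c_+<d_+,\ \text{ or }\ c_+=d_+
\text{ and } c^{[t]}\le d^{[t]}\text{ for all }t .
\end{equation}
The second alternative is the Bruhat order on the rearrangements of $d_+$,
written by means of the tableau criterion \cite[\S2.6]{BB}.

If $c$ and $d$ have the same sum and differ only in positions $j$ and $j'$, then
\begin{equation}\label{eq:spread}
\max(c_j,c_{j'})>\max(d_j,d_{j'})\quad\Longrightarrow\quad c_+>d_+ .
\end{equation}
Indeed, $c_+\ne d_+$, the point $d$ lies on a segment joining two rearrangements
of $c$, and the sum of the $k$ largest coordinates is a convex function.

\subsection{Parking and half-bubble-sort}
A \emph{rook placement} is a subset $U\subset\bY$ with at most one cell in each
row and each column. Let $\row(U)$ and $\col(U)$ be its sets of rows and
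columns. We say that $I$ \emph{fits} $J$ if $I=\row(U)$ and $J=\col(U)$ for some
rook placement $U$. For $I=\{i_1<\dots<i_r\}$ and $J=\{j_1<\dots<j_r\}$ this
holds if and only if $i_k\le n_{j_k}$ for all $k$, because the first $k$ columns
use $k$ of the rows $1,\dots,n_{j_k}$. Call $J$ \emph{admissible} if some set
fits it, that is, if $k\le n_{j_k}$ for all $k$. A composition $d$ is admissible
exactly when its support $d^{[1]}$ is.

To \emph{park} a set $J$ of columns (cf.\ \cite{KW}), go through its elements in
some order and let each $j$ take the largest row $i\le n_j$ that is still free.
If there is no such row, the column $j$ fails and is skipped.

\begin{lem}\label{lem:park}
For any order of parking, all columns of $J$ succeed if and only if $J$ is
admissible. In this case the set $\pk(J)$ of taken rows satisfies
\[
I\text{ fits }J\quad\Longleftrightarrow\quad I\le\pk(J).
\]
In particular, $\pk(J)$ does not depend on the order.
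\end{lem}

\begin{proof}
Let $R$ be the set of taken rows. If all columns succeed, then $R$ fits $J$, and
so does every $I\le R$. Conversely, suppose that $I$ fits $J$. Given $k\ge1$, let
$l\ge k$ be the smallest integer outside $R$. Row $l$ always stays free, so each
$j\in J$ with $n_j\ge l$ takes a row larger than $l$. Hence
\[
\#\{i\in R:i\ge k\}\ \ge\ (l-k)+\#\{j\in J:n_j\ge l\}\ \ge\ \#\{i\in I:i\ge k\}.
\]
The case $k=1$ shows that all columns succeed. The general case then gives
$I\le R$.
\end{proof}

We recall the half-bubble-sort algorithm of \cite[\S1.1]{FKM}. Let $d$ be
admissible. Start with $\nu=0\in\bZ^n$ and insert $d_1,\dots,d_m$ in turn. To
insert $d_j$, put $a_0=0$ and, as long as $a_s<d_j$, put
\[
i_s=\max\{i\le n_j:\nu_i=a_s\},\qquad
a_{s+1}=\min\{d_j,\nu_{i_s+1},\dots,\nu_{n_j}\}.
\]
Then raise each entry $\nu_{i_s}$ from $a_s$ to $a_{s+1}$. In the multiset of
entries this replaces a zero by $d_j$, so admissibility guarantees that $i_0$
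exists when $d_j>0$. The final value of $\nu$ is $\hb(d)$, and $\hb(d)_+=d_+$.
(No entry is raised above a later one among $\nu_1,\dots,\nu_{n_j}$. So the
successive values of $\nu$ form the chain of serpentines that also defines $\hb$
in \cite{FKM}. We do not use serpentines.)

\begin{lem}\label{lem:hbs}
For admissible $d$ and all $t\ge1$ one has $\hb(d)^{[t]}=\pk(d^{[t]})$.
\end{lem}

\begin{proof}
Consider the insertion of $d_j$. By induction on $s$, the entries
$\nu_{i_s+1},\dots,\nu_{n_j}$ exceed $a_s$, and both $a_s$ and $i_s$ increase
strictly. For $a_s<t\le a_{s+1}$, the index $i_s$ is therefore the largest
$i\le n_j$ outside $\nu^{[t]}$, and the insertion adds exactly this index to
$\nu^{[t]}$. For $t>d_j$ the set $\nu^{[t]}$ is unchanged. So on level $t$ the
algorithm parks $d^{[t]}$ from left to right.
\end{proof}

\subsection{Staircase corners and DL-dense arrays}\label{sec:corners}
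Order the cells of $\bY$ by letting $(i,j)\succeq(i',j')$ if $i\ge i'$ and
$j\le j'$. The maximal cells are the corners of the diagram. Choose a maximal
cell, delete its row and column, and repeat until no cells remain. The chosen
cells form the poset $\St$ of \emph{staircase corners} \cite[\S1.2]{FKM}. All we
use is that $\St$ is a rook placement with the following property, which is
clear from the construction:
\begin{equation}\label{eq:hook}
\text{every cell of $\bY$ is $\preceq$ an element of $\St$ in its row or in its
column.}
\end{equation}

\begin{lem}\label{lem:corners}
Let $J$ be an admissible set and $U$ an upper subset of $\St$. Then
\begin{enumerate}
\item $\pk(\col(U))=\row(U)$;
\item $\pk(J)$ is the set of rows of an upper subset of $\St$;
\item $\row(U)\le\pk(J)$ if and only if $\col(U)\le J$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Park from left to right. Let $(i,j)\in U$, and assume that the earlier
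columns of $U$ have taken the rows of their staircase corners. Then row $i$ is
free. For $i<i'\le n_j$, property \eqref{eq:hook} applied to $(i',j)$ gives
$(i',j')\in\St$ with $j'<j$. This cell is larger than $(i,j)$, so it lies in $U$
and row $i'$ is taken. Hence $j$ takes row $i$.

(2) Park $J$ from left to right. Assume that the rows taken before $j$ are those
of an upper subset $U'\subset\St$ lying to the left of column $j$, and let $j$
take row $i$. The rows $i+1,\dots,n_j$ belong to $\row(U')$, so none of them has
its staircase corner in column $j$. Now \eqref{eq:hook} applied to $(i,j)$ gives
$(i,j')\in\St$ with $j'\le j$. Every larger element of $\St$ lies in one of the
rows $i+1,\dots,n_j$, and hence in $U'$. So $U'\cup\{(i,j')\}$ is upper, and the
induction continues.

(3) By (1) and Lemma \ref{lem:park}, a set $I$ fits $\col(U)$ if and only if
$I\le\row(U)$. The reflection $(i,j)\mapsto(m+1-j,n+1-i)$ carries $\bY$ to
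another staircase shape, and preserves the order on cells and property
\eqref{eq:hook}. It exchanges rows with columns and reverses their numbering.
For the reflected shape, the same statement therefore says that $\row(U)$ fits
$J$ if and only if $\col(U)\le J$. It remains to apply Lemma \ref{lem:park} once
more.
\end{proof}

A \emph{DL-dense array} is an order-preserving map $A\colon\St\to\bZ_{\ge0}$,
extended by zero to $\bY$. It is determined by either of $\hor(A)$ and
$\vrt(A)$, and $\hor(A)_+=\vrt(A)_+$.

\begin{prop}\label{prop:adj}
The map $\hb$ is order-preserving, and its image is $\{\hor(A):A\in\DL\}$. For
$A\in\DL$ and admissible $d$ one has $\hb(\vrt(A))=\hor(A)$ and
\begin{equation}\label{eq:adj}
\hor(A)\preceq\hb(d)\quad\Longleftrightarrow\quad\vrt(A)\preceq d .
\end{equation}
\end{prop}

\begin{proof}
A map $A\colon\St\to\bZ_{\ge0}$ is order-preserving exactly when the sets
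$U_t=\{A\ge t\}$ are upper. The level sets of $\hor(A)$ and $\vrt(A)$ are
$\row(U_t)$ and $\col(U_t)$. We combine Lemma \ref{lem:hbs} with the three parts
of Lemma \ref{lem:corners}. Part (1) gives $\hb(\vrt(A))=\hor(A)$. Part (2) shows
that $B_{ij}=\hb(d)_i$, $(i,j)\in\St$, is a DL-dense array with
$\hor(B)=\hb(d)$. Part (3) gives \eqref{eq:adj} when $\vrt(A)_+=d_+$; otherwise
both sides of \eqref{eq:adj} mean $\vrt(A)_+<d_+$.

Finally, let $c\preceq d$ be admissible and write $\hb(c)=\hor(A)$. By
\eqref{eq:adj} we get $\vrt(A)\preceq c\preceq d$, and then
$\hb(c)\preceq\hb(d)$.
\end{proof}

\section{Demazure modules and van der Kallen modules}\label{sec:Dem}

\subsection{Classical results}
Let $V_\la$ be the irreducible left $\gl_n$-module with character $s_\la(x)$, and
$V_\la^{op}$ the irreducible right $\gl_m$-module with character $s_\la(y)$.
Every weight $\nu$ of these modules satisfies $\nu_+\le\la$. For
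$\mu_+=d_+=\la$ the weight spaces of weights $\mu$ and $d$ are lines, spanned by
vectors $v_\mu\in V_\la$ and $v_d^{op}\in V_\la^{op}$. The Demazure and van der
Kallen modules are
\begin{align*}
D_\mu&=\U(\fb_n)v_\mu, &
K_\mu&=D_\mu\Big/\sum_{\nu\prec\mu,\ \nu_+=\la}D_\nu,\\
D_d^{op}&=v_d^{op}\,\U(\fb_m), &
K_d^{op}&=D_d^{op}\Big/\sum_{c\succ d,\ c_+=\la}D_c^{op}.
\end{align*}
Inside $V_\la$ one has $D_\nu\subset D_\mu$ if and only if $\nu\preceq\mu$
\cite{BGG}. Hence all weights of $D_\mu$ are $\preceq\mu$. The anti-automorphism
$E_{jj'}\mapsto E_{m+1-j',m+1-j}$ of $\gl_m$ turns statements on left modules
into statements on right modules. It reverses compositions, so inside
$V_\la^{op}$ one has $D_c^{op}\subset D_d^{op}$ if and only if $c\succeq d$.

\begin{thm}[Howe duality, {\cite[\S2.1]{Ho}}]\label{thm:Howe}
As a $\gl_n$-$\gl_m$-bimodule,
\[
S(\Mat_{n\times m})\simeq\bigoplus_\la V_\la\otimes V_\la^{op},
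\]
where $\la$ runs over the partitions with at most $\min(n,m)$ parts.
\end{thm}

We write $\pi_\la$ for the projection to the summand labelled by $\la$.

\begin{thm}[Joseph \cite{J}, Polo {\cite[Proposition 2.1]{Po}}]\label{thm:Joseph}
The $\fb_n$-module $D_\mu$ is presented by a generator $v_\mu$ of weight $\mu$
and the relations
\[
E_{ii'}^{\max(\mu_{i'}-\mu_i,0)+1}v_\mu=0,\qquad i<i'.
\]
Equivalently, $D_d^{op}$ is presented by a generator $v_d^{op}$ of weight $d$ and
the relations
\[
v_d^{op}E_{jj'}^{\max(d_j-d_{j'},0)+1}=0,\qquad j<j'.
\]
\end{thm}

\begin{thm}[van der Kallen {\cite[Proposition 2.3.11]{vdK2}}]\label{thm:vdK}
One has $\dim V_\la^{op}=\sum_{d_+=\la}\dim K_d^{op}$.
\end{thm}

In \cite{vdK2} the last result is stated as a filtration of the dual modules. On
characters it is the expansion of a Schur polynomial into Demazure atoms
\cite{LS}.

\subsection{Standard filtrations and tensor products}
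For a right weight module $M$ over $\fb_m$ and an upper set $\Omega$, let
$\cF^\Omega M$ be the submodule generated by the vectors with weights in
$\Omega$. If no $c\in\Omega$ has $c_+<\la$, then
\begin{equation}\label{eq:FV}
\cF^\Omega V_\la^{op}=\sum_{c\in\Omega,\ c_+=\la}D_c^{op}.
\end{equation}

\begin{lem}\label{lem:layer}
Let $d$ be a minimal element of an upper set $\Omega$, and let $\la=d_+$. The
inclusion of $D_d^{op}$ induces an isomorphism
$K_d^{op}\simeq\cF^\Omega V_\la^{op}/\cF^{\Omega\setminus\{d\}}V_\la^{op}$.
\end{lem}

\begin{proof}
Since $d$ is minimal, \eqref{eq:FV} applies to $\Omega$ and to
$\Omega\setminus\{d\}$. List the rearrangements of $\la$ so that larger ones
precede smaller ones, starting with those in $\Omega\setminus\{d\}$ and
continuing with $d$. The partial sums of the modules $D_c^{op}$ along this list
filter $V_\la^{op}$, and each $K_c^{op}$ surjects onto the corresponding
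subquotient. By Theorem \ref{thm:vdK} all these surjections are bijective.
\end{proof}

We shall use the Leibniz rule in the following well-known form. It holds for
left and for right modules.

\begin{lem}\label{lem:Leibniz}
Let $P$ and $Q$ be modules over a Lie algebra $\fg$. If $u$ generates $P$, then
$u\otimes Q$ generates $P\otimes Q$.
\end{lem}

\begin{proof}
Let $M$ be the submodule generated by $u\otimes Q$. The identity
$\xi p\otimes q=\xi(p\otimes q)-p\otimes\xi q$ for $\xi\in\fg$ shows that
$\{p\in P:p\otimes Q\subset M\}$ is a submodule. It contains $u$.
\end{proof}

\section{Cyclic monomials and right standard filtration}\label{sec:right}

The algebra $S\subset S(\Mat_{n\times m})$ is the polynomial ring in the matrix
units $v_{ij}$, $(i,j)\in\bY$. The two actions are by derivations:
\[
E_{ii'}f=\sum_j v_{ij}\frac{\partial f}{\partial v_{i'j}},\qquad
fE_{jj'}=\sum_i v_{ij'}\frac{\partial f}{\partial v_{ij}} .
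\]
The left and right weights of a monomial are its degrees in the rows and in the
columns. Let $S_d$ be the subspace of right weight $d$. It is a left submodule,
so each $\cF^\Omega$ is a sub-bimodule. Similarly, each ${}^\Theta\cF$ is a
sub-bimodule.

Throughout this section we fix $d\in\bZ_{\ge0}^m$ and put
\[
\la=d_+,\qquad N=\sum_{c_+>\la}S_c\,\U(\fb_m).
\]
Then $N$ is a sub-bimodule as well.

\subsection{The cyclic monomial}

\begin{lem}\label{lem:heavy}
Let $f\in S_d$ be a monomial. Suppose that, for some $i$ and $j\ne j'$, the total
degree $p$ of $f$ in $v_{ij}$ and $v_{ij'}$ exceeds $\max(d_j,d_{j'})$. Then
$f\in N$.
\end{lem}

\begin{proof}
Both variables must occur in $f$, so both cells lie in $\bY$. Say $j<j'$. Let $P$
be the space of forms of degree $p$ in $v_{ij},v_{ij'}$. Let $Q$ be spanned by
the monomials in the other variables that have degree $d_l$ in each column
$l\ne j,j'$ and total degree $d_j+d_{j'}-p$ in the columns $j,j'$. Both spaces
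are stable under the right action of $E_{jj'}$, and $v_{ij}^p$ generates $P$
under this operator. By Lemma \ref{lem:Leibniz}, $f\in PQ$ lies in the right
submodule generated by $v_{ij}^pQ$. A monomial of $v_{ij}^pQ$ has right weight
$c$ with $c_j\ge p$, so $c_+>\la$ by \eqref{eq:spread}.
\end{proof}

List the support of $d$ as $j_1,\dots,j_r$, so that
$d_{j_1}\ge\dots\ge d_{j_r}>0$, and park the columns in this order. Let $i_k$ be
the row taken by $j_k$, if there is one. If $d$ is admissible, all columns
succeed, and we put
\[
u_d=v_{i_1j_1}^{d_{j_1}}\cdots v_{i_rj_r}^{d_{j_r}} .
\]
Each $d^{[t]}$ is an initial segment of our list, so its columns take the rows
$\pk(d^{[t]})$. By Lemma \ref{lem:hbs}, the left weight of $u_d$ is $\hb(d)$.

\begin{lem}\label{lem:cyclic}
If $d$ is admissible, then $S_d\subset\U(\fb_n)u_d+N$. Otherwise $S_d\subset N$.
\end{lem}

\begin{proof}
Whenever the first $k$ columns succeed, put
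$w_k=v_{i_1j_1}^{d_{j_1}}\cdots v_{i_kj_k}^{d_{j_k}}$. Let $T_k\subset S_d$ be
spanned by the monomials $w_kg$ such that $g$ involves none of the rows
$i_1,\dots,i_k$. Thus $T_0=S_d$. For $1\le k\le r$ we have
\[
T_{k-1}=w_{k-1}P_kP_{k+1}\cdots P_r,
\]
where $P_l$ is the space of forms of degree $d_{j_l}$ in the variables $v_{ij_l}$
with $i\le n_{j_l}$ and $i\notin\{i_1,\dots,i_{k-1}\}$. If $j_k$ fails, then
$P_k=0$ and $T_{k-1}=0$.

Suppose that $j_k$ succeeds. Let $\fg\subset\fb_n$ be the abelian subalgebra
spanned by the $E_{ii_k}$ with $i<i_k$ and $i\notin\{i_1,\dots,i_{k-1}\}$. It
kills $w_{k-1}$ and preserves each $P_l$. Since $i_k$ is the largest free row of
column $j_k$, the vector $v_{i_kj_k}^{d_{j_k}}$ generates $P_k$ over $\fg$. By
Lemma \ref{lem:Leibniz}, the space $w_kP_{k+1}\cdots P_r$ generates $T_{k-1}$. A
monomial of this space either lies in $T_k$ or is divisible by
$v_{i_kj_k}^{d_{j_k}}v_{i_kj_l}$ for some $l>k$. In the second case it lies in
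$N$ by Lemma \ref{lem:heavy}, because $d_{j_k}\ge d_{j_l}$. Hence
\[
T_{k-1}\subset\U(\fb_n)T_k+N .
\]
By Lemma \ref{lem:park}, the sequence $T_0,T_1,\dots$ ends with $T_r=\bC u_d$ if
$d$ is admissible, and with zero otherwise.
\end{proof}

\begin{cor}\label{cor:nonzero}
If $d$ is admissible, then $\pi_\la(u_d)$ is a nonzero multiple of
$v_{\hb(d)}\otimes v_d^{op}$.
\end{cor}

\begin{proof}
Note that $\la$ has at most $\min(n,m)$ parts. Comparing weights, we only need
$\pi_\la(u_d)\ne0$. First let $\bY$ be the full $n\times m$ rectangle. Then
$\pi_\la(S_d)=V_\la\otimes v_d^{op}\ne0$, while $\pi_\la(N)=0$ because
$V_\la^{op}$ has no weight $c$ with $c_+>\la$. So the claim follows from Lemma
\ref{lem:cyclic}. For any other shape, $u_d$ is obtained from the corresponding
monomial for the rectangle by a permutation of rows, and $\pi_\la$ commutes with
$\mathrm{GL}_n$.
\end{proof}

\subsection{The subquotients}

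\begin{thm}\label{thm:right}
Let $d$ be a minimal element of an upper set $\Omega$. Put
$\Omega'=\Omega\setminus\{d\}$ and $G=\cF^\Omega/\cF^{\Omega'}$. If $d$ is not
admissible, then $G=0$. If $d$ is admissible, then
$G\simeq D_{\hb(d)}\otimes K_d^{op}$. In this case the class of $u_d$ generates
$G$, and $\pi_\la$ induces an injection
\[
\beta\colon G\longrightarrow
V_\la\otimes\bigl(\cF^\Omega V_\la^{op}/\cF^{\Omega'}V_\la^{op}\bigr).
\]
\end{thm}

\begin{proof}
The set $\Omega'$ contains every $c\succ d$, so $N\subset\cF^{\Omega'}$. The
image of $S_d$ generates $G$. By Lemma \ref{lem:cyclic}, $G=0$ if $d$ is not
admissible, and otherwise $u_d$ generates the bimodule $G$. Assume the latter
and put $\mu=\hb(d)$. We check the relations of Theorem \ref{thm:Joseph} for
$u_d$ modulo $N$.

\emph{Left relations.} Let $i<i'$ and $e=\max(\mu_{i'}-\mu_i,0)+1$. If
$e>\mu_{i'}$, then $E_{ii'}^eu_d=0$. Otherwise $\mu_i$ and $\mu_{i'}$ are both
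positive, so $u_d$ contains variables $v_{ij}$ and $v_{i'j'}$ with $j\ne j'$,
$d_j=\mu_i$ and $d_{j'}=\mu_{i'}$. Then $E_{ii'}^eu_d$ is a multiple of a
monomial in $S_d$ whose degree in $v_{ij},v_{ij'}$ is
$\mu_i+e=\max(d_j,d_{j'})+1$. It lies in $N$ by Lemma \ref{lem:heavy}.

\emph{Right relations.} Let $j<j'$ and $e=\max(d_j-d_{j'},0)+1$. If
$u_dE_{jj'}^e$ is nonzero, its right weight $c$ has
$c_{j'}=\max(d_j,d_{j'})+1$. It lies in $N$ by \eqref{eq:spread}.

So there is a surjection $D_\mu\otimes D_d^{op}\to G$ sending
$v_\mu\otimes v_d^{op}$ to $u_d$. Since $G$ has no vectors of right weight
$c\succ d$, it factors through a surjection
\[
\alpha\colon D_\mu\otimes K_d^{op}\longrightarrow G .
\]

The map $\beta$ is well defined because $\pi_\la$ is a homomorphism of bimodules.
By Lemma \ref{lem:layer} its target is $V_\la\otimes K_d^{op}$. By Corollary
\ref{cor:nonzero}, $\beta\alpha$ agrees on the generator, and hence everywhere,
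with a nonzero multiple of the inclusion
$D_\mu\otimes K_d^{op}\subset V_\la\otimes K_d^{op}$. Therefore $\alpha$ is an
isomorphism and $\beta$ is injective.
\end{proof}

There are finitely many compositions of each degree. So, in each degree, two
nested upper sets are joined by a chain of upper sets that grows by one element
at a time. Theorem \ref{thm:right} applies to every step of such a chain.
Passing from $\varnothing$ to $\bZ_{\ge0}^m$ and taking characters, we get the
right Cauchy identity.

\begin{cor}\label{cor:right}
One has
$\prod_{(i,j)\in\bY}(1-x_iy_j)^{-1}
=\sum_{d\ \mathrm{admissible}}\kappa_{\hb(d)}(x)\,a^d(y)$.
\end{cor}

\section{Left standard filtration and generalized van der Kallen modules}
\label{sec:left}

\subsection{Comparison of the two filtrations}
Call upper sets $\Theta\subset\bZ_{\ge0}^n$ and $\Omega\subset\bZ_{\ge0}^m$
\emph{matched} if the set of admissible elements of $\Omega$ is
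$\hb^{-1}(\Theta)$. Since $\hb$ is order-preserving, every $\Theta$ is matched
with the smallest upper set containing $\hb^{-1}(\Theta)$.

\begin{lem}\label{lem:match}
If $\Theta$ and $\Omega$ are matched, then ${}^\Theta\cF=\cF^\Omega$.
\end{lem}

\begin{proof}
Work in a fixed degree. By Theorem \ref{thm:right}, the left module $\cF^\Omega$
has a filtration by modules $D_\nu$ with $\nu\in\Theta$. So it is generated by
vectors with left weights in $\Theta$, and $\cF^\Omega\subset{}^\Theta\cF$.
Likewise, $S/\cF^\Omega$ has a filtration by modules $D_\nu$ with
$\nu\notin\Theta$. The weights of such a module are $\preceq\nu$, so none of them
lies in $\Theta$. Hence ${}^\Theta\cF\subset\cF^\Omega$.
\end{proof}

\subsection{The subquotients}

\begin{thm}\label{thm:left}
Let $\mu$ be a minimal element of an upper set $\Theta$. Put
$\Theta'=\Theta\setminus\{\mu\}$ and $H={}^\Theta\cF/\,{}^{\Theta'}\cF$. If
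$\mu=\hor(A)$ with $A\in\DL$, then $H\simeq D_\mu\otimes K^{op}_{\on,\vrt(A)}$
and $H\neq0$. Otherwise $H=0$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:match} and Theorem \ref{thm:right}, $H$ has a filtration with
subquotients
\begin{equation}\label{eq:layers}
D_\mu\otimes K_d^{op},\qquad d\in\hb^{-1}(\mu).
\end{equation}
By Proposition \ref{prop:adj}, $H\ne0$ exactly when $\mu=\hor(A)$ for some
$A\in\DL$. Assume this, and put $\la=\mu_+$. The subquotient attached to the
upper set $\{\nu:\nu\succeq\mu\}$ maps onto $H$, and by \eqref{eq:layers} it has
the same finite dimension. So we may suppose that $\Theta=\{\nu:\nu\succeq\mu\}$.
Put
\begin{align*}
\Omega&=\{c:c\succeq\vrt(A)\},\\
\Omega'&=\{c:c\succeq\vrt(B)\succ\vrt(A)\text{ for some }B\in\DL\}.
\end{align*}
By \eqref{eq:adj}, $\Theta$ and $\Omega$ are matched. Taking $d=\vrt(B)$ in
\eqref{eq:adj}, we see that $\vrt(B)\succ\vrt(A)$ is equivalent to
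$\hor(B)\succ\mu$. Thus an admissible $d$ lies in $\Omega'$ if and only if
$\hb(d)\succeq\hor(B)\succ\mu$ for some $B\in\DL$. As $\hb(d)$ itself has the
form $\hor(B)$, this means $\hb(d)\succ\mu$. So $\Theta'$ and $\Omega'$ are
matched too, and $H=\cF^\Omega/\cF^{\Omega'}$.

By \eqref{eq:FV} and \eqref{eq:genK}, we have
$\cF^\Omega V_\la^{op}/\cF^{\Omega'}V_\la^{op}=K^{op}_{\on,\vrt(A)}$. Hence
$\pi_\la$ induces a map
\[
\gamma\colon H\longrightarrow V_\la\otimes K^{op}_{\on,\vrt(A)} .
\]
Filter both sides by a chain of upper sets from $\Omega'$ to $\Omega$, adding one
element at a time. The nonzero subquotients of $H$ belong to the weights
$d\in\hb^{-1}(\mu)$. These have $d_+=\la$, so on each such subquotient $\gamma$
induces the injection $\beta$ of Theorem \ref{thm:right}. Therefore $\gamma$ is
injective.

The monomials $u_d$, $d\in\hb^{-1}(\mu)$, generate $H$. By Corollary
\ref{cor:nonzero}, the image of $\gamma$ is generated by the corresponding
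vectors $v_\mu\otimes v_d^{op}$. They all lie in
$D_\mu\otimes K^{op}_{\on,\vrt(A)}$, and the one with $d=\vrt(A)$ generates this
bimodule.
\end{proof}

Taking the vectors of left weight $\mu$ in \eqref{eq:layers}, and then
characters, we obtain the left Cauchy identity.

\begin{cor}\label{cor:left}
The module $K^{op}_{\on,\vrt(A)}$ has a filtration whose subquotients are the
modules $K_d^{op}$ with $\hb(d)=\hor(A)$, each taken once. One has
\[
\prod_{(i,j)\in\bY}\frac1{1-x_iy_j}
=\sum_{A\in\DL}\kappa_{\hor(A)}(x)\,\ch K^{op}_{\on,\vrt(A)}
=\sum_{A\in\DL}\kappa_{\hor(A)}(x)\sum_{\hb(d)=\hor(A)}a^d(y).
\]
\end{cor}

\appendix
\section{Examples}\label{sec:ex}

\subsection{Rectangular and upper triangular matrices}
For $\on=(n,\dots,n)$ the columns $j_1,j_2,\dots$ take the rows $n,n-1,\dots$.
So $\hb(d)$ is weakly increasing and $D_{\hb(d)}=V_{d_+}$. For
$\on=(1,2,\dots,m)$ column $j$ takes row $j$. Then $u_d=\prod_jv_{jj}^{d_j}$ and
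$\hb(d)=d$, and Corollary \ref{cor:right} is the identity of Lascoux.

\subsection{A cyclic monomial}
Let $\on=(2,4,4,4,5,5)$ and $d=(1,2,0,3,0,2)$. The columns $4,2,6,1$, parked in
this order, take the rows $4,3,5,2$. Hence
$u_d=v_{44}^3v_{32}^2v_{56}^2v_{21}$, of left weight $(0,1,2,3,2)$. The
half-bubble-sort reaches the same weight through
\[
(0,1,0,0,0),\quad(0,1,0,2,0),\quad(0,1,2,3,0),\quad(0,1,2,3,2).
\]
Here $\St=\{(2,1),(4,2),(3,3),(1,4),(5,5)\}$. The DL-dense array $A$ with
$\hor(A)=\hb(d)$ has $\vrt(A)=(1,3,2,0,2,0)\prec d$, in agreement with
\eqref{eq:adj}.

\subsection{The two filtrations in degree two}
Let $\on=(1,2,2)$, so that $\dim S^2(\Mat_\on)=15$. The subquotients of the right
filtration are as follows.
\[
\begin{array}{c|cccccc}
d&200&020&002&110&101&011\\\hline
\hb(d)&20&02&02&11&11&11\\
\dim D_{\hb(d)}\cdot\dim K_d^{op}
&1\cdot3&3\cdot2&3\cdot1&1\cdot1&1\cdot1&1\cdot1
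\end{array}
\]
The staircase corners are the incomparable cells $(1,1)$ and $(2,2)$. The
DL-dense arrays of degree two have column sums $200$, $020$ and $110$. Grouping
the entries of the table by $\hb(d)$ gives the subquotients of the left
filtration,
\[
D_{20}\otimes(D^{op}_{200}/D^{op}_{020}),\qquad D_{02}\otimes D^{op}_{020},
\qquad D_{11}\otimes D^{op}_{110},
\]
of dimensions $3$, $9$ and $3$.

\end{document}
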